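\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\sD}{\mathscr D}
\newcommand{\sE}{\mathscr E}
\newcommand{\sF}{\mathscr F}
\newcommand{\sG}{\mathscr G}
\newcommand{\sH}{\mathscr H}
\newcommand{\sI}{\mathscr I}
\newcommand{\sK}{\mathscr K}
\newcommand{\sP}{\mathscr P}
\newcommand{\sQ}{\mathscr Q}
\newcommand{\sW}{\mathscr W}
\newcommand{\sfT}{\mathsf T}
\newcommand{\sfS}{\mathsf S}
\newcommand{\fm}{\mathfrak m}
\newcommand{\id}{{\rm id}}
\newcommand{\tr}{\operatorname{tr}}

\title[Optimal rates for Vlasov--Fokker--Planck equations]{Optimal rates and unprepared data in macroscopic limits of Vlasov--Fokker--Planck equations with Riesz interactions}
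\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We study the diffusive and high-field limits of weak entropy solutions to the Vlasov--Fokker--Planck equation with repulsive Coulomb or Riesz interaction. In the diffusive regime we prove strong convergence at the optimal rate $\e$ with no preparation of the velocity distribution. For prepared data we obtain the optimal rate $\e^2$ in $L^2_tL^1$, which Choi and Jung had reached in negative Sobolev norms. In the high-field regime we prove strong convergence for unprepared data when the Riesz order exceeds $1/2$. For the Coulomb interaction we also raise the $L^2_tL^1$ rate for prepared data from $\sqrt\e$ to the optimal $\e$. The proofs couple the modulated energy with a second-order differential inequality for the Wasserstein distance. The main new tool is an above-tangent inequality for the Riesz energy along optimal transport, in which one of the two densities may be unbounded and may vanish.
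\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The relative entropy method shows that a kinetic solution which starts near a local equilibrium stays near it. It does not by itself show that a solution starting far away gets there. For the Fokker--Planck operator, the reason is that the dissipation acts on the velocity variable and gives no direct control of the error in the density. This restricts the method to prepared data, and it also costs accuracy. In this paper we recover the missing dissipation for singular nonlocal forces, using only the natural energy bounds.

We consider, for $0<\e\le1$,
\begin{equation}\label{kin}
\e\pa_tf+\theta\,\xi\cdot\nabla_xf-\nabla K\star\rho_f\cdot\nabla_\xi f=\frac1\tau\nabla_\xi\cdot(\nabla_\xi f+\xi f),\qquad (x,\xi)\in\R^d\times\R^d .
\end{equation}
Here $\rho_f=\int f\,d\xi$, and $K$ is the kernel of $(-\Delta)^{-\alpha}$, with
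\[
0<\alpha\le\min\{1,d/2\},\qquad s:=d-2\alpha,\qquad -\nabla K(z)=c_0\,z|z|^{-s-2},\quad c_0>0 .
\]
Thus $K=c_0|z|^{-s}/s$ if $s>0$, and $K=-c_0\log|z|$ if $s=0$. The Coulomb case is $\alpha=1$. We treat two scalings. In both, the limit density solves
\begin{equation}\label{lim}
\pa_t\rho+\nabla\cdot(\rho w)=0 .
\end{equation}
\begin{itemize}
\item {\bf Diffusive limit:} $(\theta,\tau)=(1,\e)$ and $w=-\nabla K\star\rho-\nabla\log\rho$.
\item {\bf High-field limit:} $(\theta,\tau)=(\e,1)$ and $w=-\nabla K\star\rho$.
\end{itemize}
The duration of the initial layer is $m:=\theta\tau^2$, which equals $\e^2$ and $\e$, respectively. In both cases $\theta\tau=\e$ and $m\theta=\e^2$.

\subsection{Functional frameworks}
Let $M_{\rho,u}=(2\pi)^{-d/2}\rho\,e^{-|\xi-u|^2/2}$. For probability densities on $\R^d$ or $\R^{2d}$, put $\sH[g]=\int g\log g$ and $\sH[g|\bar g]=\int g\log(g/\bar g)$. We also set
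\[
\sK[f]=\iint\frac{|\xi|^2}2f,\qquad \sF=\sK+\sH,\qquad \sD_u[f]=\iint\frac1f|\nabla_\xi f+(\xi-u)f|^2,
\]
\[
\sP[\mu]=\frac12\int\mu\,K\star\mu,\qquad \sP[\mu|\rho]=\sP[\mu-\rho]=\frac12\|\mu-\rho\|_{\dot H^{-\alpha}}^2 .
\]
The force $-\nu\nabla K\star\nu$ acts on a vector field $\zeta$ through its symmetrized form
\[
\sQ_\zeta[\nu]:=-\frac12\iint\nabla K(x-y)\cdot(\zeta(x)-\zeta(y))\,\nu(x)\nu(y)\,dxdy .
\]
Finally, $W_2$ is the quadratic Wasserstein distance on the set $\mathcal P_2$ of probability measures with finite second moment.

\subsection{Main results}
Initial data are probability densities $f_0$ for which $\iint(|x|^2+|\xi|^2+|\log f_0|)f_0$ and $\sP[\rho_{f_0}]$ are finite. These quantities need not be bounded uniformly in $\e$.

\begin{definition}\label{def}
A solution $f$ of \eqref{kin} on $[0,T]$ is a weak entropy solution if the following hold.
\begin{enumerate}
\item[(i)] Each $f(t)$ is a probability density, and $\sK[f],\sH[f],\sP[\rho_f]\in L^\infty(0,T)$.
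\item[(ii)] The moments $\mu=\rho_f$, $J=\tau^{-1}\int\xi f\,d\xi$ and $\Pi=\int\xi\otimes\xi f\,d\xi$ satisfy
\begin{equation}\label{mom}
\pa_t\mu+\nabla\cdot J=0,\qquad m\pa_tJ+J+\theta\nabla\cdot\Pi=-\mu\nabla K\star\mu
\end{equation}
weakly, with the initial values given by $f_0$ and the force understood through $\sQ$.
\item[(iii)] For $t_0=0$ and a.e. $t>t_0$,
\begin{equation}\label{free}
\big[\theta\sF[f]+\sP[\rho_f]\big]_{t_0}^t+\frac1{\tau^2}\int_{t_0}^t\sD_0[f]\,d\sigma\le0 .
\end{equation}
\end{enumerate}
We call $f$ suitable if \eqref{free} also holds for a.e. $t_0$ and if, for a.e. $t$,
\begin{equation}\label{mech}
\big[\theta\sK[f]+\sP[\rho_f]\big]_0^t\le\frac1{\tau^2}\int_0^t(d-2\sK[f])\,d\sigma .
\end{equation}
\end{definition}

Weak entropy solutions are those of Choi and Jung \cite{CJ}, with the bounds and moment equations used there made explicit. Regular solutions are suitable, with equality in \eqref{free} and \eqref{mech}; see \cite[Section 2.2]{CJ}. Our proofs use only the properties listed in the definition. As in \cite{CJ}, we do not construct solutions. For global existence in the three-dimensional Coulomb case, see \cite{Bou}.

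On the limit solution we assume that $\rho>0$ and
\begin{equation}\label{reg}
\rho_0\in\mathcal P_2,\qquad \|\nabla\log\rho\|_{L^\infty(0,T;W^{1,\infty})}+\|w\|_{W^{1,\infty}((0,T)\times\R^d)}\le L .
\end{equation}
Local propagation of such bounds is discussed in \cite[Appendix C]{CJ}. We write $\rho^\e=\rho_{f^\e}$ and define
\begin{align}
\sE(t)&:=\theta\,\sH[f^\e|M_{\rho,\tau w}]+\sP[\rho^\e|\rho],\label{defE}\\
\delta_\e^2&:=W_2^2(\rho_0^\e,\rho_0)+\e^2\big(1+\sK[f_0^\e]\big)+m\,\sP[\rho_0^\e|\rho_0].\notag
\end{align}
The quantity $\delta_\e$ does not involve the initial entropy. By Pinsker's inequality,
\[
\theta\|f^\e-M_{\rho,\tau w}\|_{L^1}^2+\|\rho^\e-\rho\|^2_{\dot H^{-\alpha}}\le2\sE .
\]
Constants $C$ depend only on $d$, $\alpha$, $T$ and the limit solution. They are independent of $\e$ and $f_0^\e$.

\subsubsection{Diffusive limit}

\begin{theorem}[Diffusive limit]\label{thm1}
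Let $(\theta,\tau)=(1,\e)$, let the limit solution satisfy \eqref{reg}, and let $f^\e$ be a weak entropy solution.
\begin{enumerate}
\item[(i)] We have
\begin{equation}\label{d1}
\sup_{t\le T}W_2^2(\rho^\e,\rho)+\int_0^T\sE\,dt\le C\big(W_2^2(\rho_0^\e,\rho_0)+\e^2\sE(0)+\e^4\big).
\end{equation}
\item[(ii)] If $f^\e$ is suitable, then
\begin{equation}\label{d2}
\sup_{t\le T}W_2^2(\rho^\e,\rho)+\int_0^T\sE\,dt+\operatorname*{ess\,sup}_{t\le T}\,t\,\sE(t)+\int_0^Tt\,\Big\|\frac1\e\int\xi f^\e d\xi-\rho w\Big\|_{L^1}^2dt\le C\delta_\e^2 .
\end{equation}
\end{enumerate}
\end{theorem}

For any fixed datum $f_0$ with density $\rho_0$, whatever its velocity distribution, \eqref{d1} gives
\[
\sup_tW_2(\rho^\e,\rho)+\|f^\e-M_{\rho,0}\|_{L^2_tL^1}+\|\rho^\e-\rho\|_{L^2_t\dot H^{-\alpha}}\le C\e .
\]
If $\rho^\e_0=\rho_0$ and $\sE(0)=O(\e^2)$, as for $f_0=M_{\rho_0,0}$, it gives
\[
\sup_tW_2(\rho^\e,\rho)+\|f^\e-M_{\rho,\e w}\|_{L^2_tL^1}+\|\rho^\e-\rho\|_{L^2_t(L^1\cap\dot H^{-\alpha})}\le C\e^2 .
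\]
Both rates are optimal in $W_2$ and in $L^2_tL^1$. Moreover, the condition $\e^2\sK[f_0^\e]\to0$, which is part of $\delta_\e\to0$, cannot be weakened to boundedness. These facts are proved in Appendix \ref{app}.

\subsubsection{High-field limit}

\begin{theorem}[High-field limit]\label{thm2}
Let $(\theta,\tau)=(\e,1)$, let the limit solution satisfy \eqref{reg}, and let $f^\e$ be a weak entropy solution.
\begin{enumerate}
\item[(i)] If $\frac12<\alpha\le1$ and $f^\e$ is suitable, then for a.e. $t\le T$,
\[
W_2^2(\rho^\e(t),\rho(t))\le C\e^{1-\frac1\alpha}\delta_\e^2,\qquad \sE(t)\le C\Big(\frac1t+\e^{1-\frac1\alpha}\Big)\delta_\e^2 .
\]
\item[(ii)] If $\alpha=1$ and $\nabla\log\rho\in L^\infty(0,T;W^{3,\infty})$, then
\[
\int_0^T\|f^\e-M_{\rho,w}\|_{L^1}^2\,dt\le C\Big(\frac1\e W_2^2(\rho_0^\e,\rho_0)+\sE(0)+\e^2\Big).
\]
\end{enumerate}
\end{theorem}

For a fixed datum with density $\rho_0$, part (i) gives the strong convergence
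\[
\|f^\e(t)-M_{\rho,w}(t)\|_{L^1}^2\le C\big(\e/t+\e^{2-1/\alpha}\big).
\]
When $\alpha=1$, it also gives the optimal rate $\e$ in $W_2$. For $f_0=M_{\rho_0,w(0)}$, part (ii) gives the rate $\e$ in $L^2_tL^1$, which is again optimal.

\begin{remark}
The optimal strong rates are obtained in $L^2$ in time; see Remark \ref{rmk} for a pointwise bound. We do not know whether Theorem \ref{thm2}(i) is sharp for $\alpha<1$. Strong convergence for unprepared data is not settled here in the high-field regime with $\alpha\le\frac12$, and we do not treat the strong magnetic field regime of \cite{CJ}.
\end{remark}

\subsection{Novelty and contributions}

\subsubsection{Diffusive limit}
The closest result is \cite[Theorem 1.1]{CJ}. It yields convergence when $\sE(0)\to0$, with rate at best $\e$ in $L^\infty_tL^1$. Under further Sobolev regularity of $\rho$, it gives the rate $\e^2$ for the density in $L^2_tH^{-\beta}$, $\beta>\frac d2+1$. Theorem \ref{thm1} removes the preparation and moves the second-order rate to the strong norm. In exchange, we work in $\mathcal P_2$, measure the initial density error in $W_2$, and impose the Lipschitz bound on $\nabla\log\rho$ as well as on $w$.

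For the Coulomb interaction, El Ghani and Masmoudi \cite{EM} proved convergence for general data without a rate. Blaustein \cite{Bla} obtained the rate $\e^{(p-d)/(p-1)}$, in a weighted $L^2$ norm stronger than ours, for strong solutions whose data lie in a weighted $L^p$ space with a H\"older modulus in $x$. Herda and Rodrigues \cite{HR} and Zhong \cite{Zho} obtained rates in weakly nonlinear and perturbative settings. Choi and Tse \cite{CT} proved the rate $\e$ in $W_2$ for a class of forces including the Coulomb one, using weighted Sobolev bounds on the kinetic solution. No such bound is needed here.

\subsubsection{High-field limit}
Qualitative results go back to \cite{NPS,GNPS}. For prepared data, \cite[Theorem 1.2]{CJ} gives the rate $\sqrt\e$ in $L^1$, with one derivative fewer on $\log\rho$ than in \eqref{reg}. For a fixed unprepared datum it gives the rate $\sqrt\e$ in weak distances, and no convergence in $L^1$.

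\subsubsection{The method}
The second time derivative of $W_2^2$ was used for damped Euler equations by Carrillo, Choi and Tse \cite{CCT}. Lu \cite{Lu} used it to prove entropic hypocoercivity for the linear kinetic Fokker--Planck equation with a convex potential; see also \cite{LL}. Lemma \ref{lem_acc} adapts Lu's acceleration and stress estimates to weak solutions, a moving target and a singular force.

Those arguments rest on displacement convexity, which the Riesz energy lacks for $d\ge2$. Loeper's estimate \cite{Loe} is a substitute in the Coulomb case when both densities are bounded. For first-order flows, one can instead couple $W_2$ with the dissipation of the modulated energy \cite{JQWZ}. Neither is available for \eqref{kin}. We prove in Proposition \ref{prop_tan} that the failure of convexity is controlled as soon as one of the two densities is regular. The key point, Lemma \ref{lem_conc}, is that wherever the other density concentrates, the optimal map expands enough to pay for the concentrated energy.

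\subsection{Organization of the paper}
Section \ref{sec2} collects known tools and the relative entropy estimate. Section \ref{sec3} contains the above-tangent inequality and the differential inequality for $W_2^2$. The theorems are proved in Section \ref{sec4}, and the lower bounds in Appendix \ref{app}.

\section{Preliminaries}\label{sec2}

\subsection{Entropy, interaction energy and optimal transport}
For a positive definite matrix $G$, let $\Theta(G)=\tr G-d-\log\det G\ge0$.

\begin{lemma}\label{lem_ent}
Let $f$ be a probability density with $\mu=\rho_f$. Let $u_f(x)$ and $\Sigma(x)$ be the mean and covariance of $f(x,\cdot)/\mu(x)$, and let $h=\sH[f|M_{\mu,u}]$ for a bounded field $u$. Then
\begin{gather}
\int\mu\big(|u_f-u|^2+\Theta(\Sigma)\big)\le2h\le\sD_u[f],\qquad \iint|\xi-u|^2f\le C(1+h),\label{ent1}\\
h\le\lambda\sD_u[f]+C\Big(1+\log\frac1\lambda\Big)+\frac12\iint|\xi-u|^2f\qquad(0<\lambda\le\tfrac12).\label{ent2}
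\end{gather}
\end{lemma}

\begin{proof}
The first inequality holds because Gaussians minimize $\sH$ at given mean and covariance. The second is the logarithmic Sobolev inequality \cite{Gro}. The third follows from the first and $\tr\Sigma\le2\Theta(\Sigma)+C$. For \eqref{ent2}, apply the Euclidean form of the logarithmic Sobolev inequality,
\[
\int g\log g\le\lambda\int\frac{|\nabla g|^2}g-\frac d2\log(4\pi e^2\lambda),
\]
to $g=f(x,\cdot)/\mu(x)$, and use $\int|\nabla g|^2/g\le\int|\nabla g+(\xi-u)g|^2/g+2d$.
\end{proof}

We use the commutator estimate for Coulomb and super-Coulomb kernels \cite{Ser,CJe,RS}: for densities $\mu,\rho\in\mathcal P_2$ of finite energy and Lipschitz $w$,
\begin{equation}\label{comm}
|\sQ_w[\mu-\rho]|\le C\|\nabla w\|_{L^\infty}\sP[\mu|\rho].
\end{equation}
We also use the following standard facts \cite{AGS,McC,Vil} about densities $\mu,\rho\in\mathcal P_2$.
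\begin{enumerate}
\item[(T1)] The optimal plan is unique and is induced by a map $\sfT=\nabla\psi$ with $\psi$ convex and $\sfT_\#\mu=\rho$. Its inverse is $\nabla\psi^*$. If $G$ is the absolutely continuous part of $D^2\psi$, then $\mu=\rho(\sfT)\det G$ holds $\mu$-a.e.
\item[(T2)] If the marginals converge in $W_2$, so do the optimal plans. If $\mu$ is fixed, the optimal maps converge in $\mu$-measure.
\item[(T3)] If $\mu_t$ and $\rho_t$ solve continuity equations with velocities $U$ and $w$ of finite kinetic energy, then $\frac12W_2^2(\mu_t,\rho_t)$ is absolutely continuous, with derivative $\int\mu\,(x-\sfT)\cdot(U-w(\sfT))$ a.e.
\end{enumerate}

\subsection{Relative entropy estimate}
A \emph{reference pair} is any solution $(\rho,w)$ of \eqref{lim} that satisfies \eqref{reg} and whose residual
\[
{\rm e}:=w+m(\pa_tw+w\cdot\nabla w)+\nabla K\star\rho+\theta\nabla\log\rho
\]
obeys $\|{\rm e}\|_\infty\le C\e$. The limit solutions are reference pairs with $\|{\rm e}\|_\infty\le Cm$. For a reference pair we write
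\[
V=-\log\rho,\qquad\phi=K\star\rho,\qquad\Psi=\theta V-\phi .
\]
Since $V$ is Lipschitz and $\rho$ has mass one, $\rho$ is bounded. Convolution with the odd kernel $\nabla K$ maps $L^1\cap W^{1,\infty}$ to $L^\infty$. Applying this to $\rho$, $\nabla\rho$ and $\rho w$ shows that $\nabla\phi$, $\nabla^2\phi$ and $\pa_t\phi$ are bounded.

Given also a weak entropy solution $f$, we define $\sE$ by \eqref{defE} and set
\[
\mu=\rho_f,\qquad h=\sH[f|M_{\mu,\tau w}],\qquad\sD=\sD_{\tau w}[f],\qquad\sW=\tfrac12W_2^2(\mu,\rho).
\]
Then $\sE=\theta h+\theta\sH[\mu|\rho]+\sP[\mu|\rho]$. By Definition \ref{def}, $\mu$ is a Lipschitz curve in $\mathcal P_2$, and $\iint|x-y|^{-s}\mu\mu$ is bounded in time. Truncation and mollification therefore allow Lipschitz test functions in \eqref{mom}.

The next estimate is essentially that of \cite[Sections 3.3 and 4]{CJ}. We derive it from Definition \ref{def}.

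\begin{proposition}\label{prop_re}
If \eqref{free} holds from the time $t_0$, then for a.e. $t>t_0$,
\begin{equation}\label{re}
\sE(t)+\frac1{\tau^2}\int_{t_0}^t\sD\,d\sigma\le C_1\big(\sE(t_0)+\e^2(t-t_0)\big).
\end{equation}
Here a null set of positive times $t_0$ is excluded.
\end{proposition}

\begin{proof}
We have
\[
\sE=\theta\sF[f]+\sP[\mu]+\sP[\rho]+\int\mu\Big(\Psi+\frac m2|w|^2\Big)-m\int J\cdot w+\frac{\theta d}2\log2\pi .
\]
Equation \eqref{lim} gives $\pa_tV=\nabla\cdot w-w\cdot\nabla V$ and
\[
\sQ_w[\mu]=\sQ_w[\mu-\rho]-\int\mu\,w\cdot\nabla\phi-\int(\mu-\rho)\pa_t\phi .
\]
Test \eqref{mom} with $\Psi+\frac m2|w|^2$ and with $w$, and add \eqref{free}. In the time-integrated sense,
\begin{align*}
\sE'\le{}&-\tau^{-2}\sD_0[f]+\int J\cdot w+\int(J-\mu w)\cdot(\nabla\Psi-m\pa_tw)\\
&+\frac m2\int J\cdot\nabla|w|^2-\theta\int(\Pi-\mu I):\nabla w-\sQ_w[\mu-\rho].
\end{align*}
Put $\Gamma=\nabla_\xi f+(\xi-\tau w)f$. Then $\int\Gamma\,d\xi=\tau(J-\mu w)$, and
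\begin{align*}
\tau^{-2}\sD_0[f]&=\tau^{-2}\sD+2\int J\cdot w-\int\mu|w|^2,\\
\theta(\Pi-\mu I)&=\theta\int\Gamma\otimes(\xi-\tau w)\,d\xi+m(J\otimes w+w\otimes J-\mu w\otimes w).
\end{align*}
Substituting, we find
\[
\sE'+\tau^{-2}\sD\le-\frac1\tau\iint\Gamma\cdot{\rm e}-\theta\iint\Gamma\otimes(\xi-\tau w):\nabla w-\sQ_w[\mu-\rho].
\]
By the Cauchy--Schwarz inequality, \eqref{ent1} and \eqref{comm}, the right side is at most
\[
\tfrac12\tau^{-2}\sD+\|{\rm e}\|_\infty^2+C\e^2(1+h)+C\sP[\mu|\rho].
\]
Since $\e^2h\le\sE$, Gr\"onwall's lemma gives \eqref{re}.
\end{proof}

\section{Quantitative stability via optimal transport}\label{sec3}

\subsection{Concentration forces expansion}
Let $\mu$ be a probability density, and let $\sfT=\nabla\psi$ with $\psi$ convex. Define
\[
b(x,y)=\frac{(\sfT x-\sfT y)\cdot(x-y)}{|x-y|^2}\ge0,\qquad \sG=\iint_{\{b>2\}}\frac{b(x,y)}{|x-y|^s}\,\mu(x)\mu(y)\,dxdy .
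\]
For $R>0$, let $\mu^R$ be the restriction of $\mu$ to $\{|x-\sfT x|\le R\}$.

\begin{lemma}\label{lem_conc}
Assume that $\sfT_\#\mu$ has a density bounded by $L_0$. Let $R(x)\ge0$ be a Borel function with $R(x)\ge|x-\sfT x|$ wherever $R(x)>0$. Then for every $\kappa>0$,
\[
\sI:=\int\mu(x)\int_0^{12R(x)}\mu^{R(x)}(B_r(x))\,\frac{dr}{r^{s+1}}\,dx\le\kappa\,\sG+C(\kappa,d,s,L_0)\int R^{2\alpha}\mu .
\]
\end{lemma}

\begin{proof}
Let $n=\lfloor s\rfloor+1$, so that $s<n\le s+1$ and $n\le d$. Fix a dyadic grid and a large number $A\ge1$. For a cube $Q$ of side $r=r_Q$, call the pair $(Q,R)$ \emph{crowded} if
\[
r\le R\qquad\text{and}\qquad\mu^R(Q)>AR^{d-n}r^n .
\]
Define
\[
\omega(Q)=\sup\Big\{\mu^R(Q)^{2+\frac1n}R^{-\frac{d-n}n}r^{-s-1}:\ (Q,R)\text{ crowded}\Big\},\qquad\sup\emptyset=0 .
\]
We claim that there are $A_0$ and $C$, depending only on $d,s,L_0$, such that
\begin{equation}\label{claim}
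\sum_Q\omega(Q)\le C\sG\qquad\text{for }A\ge A_0 .
\end{equation}
By monotone convergence, it suffices to prove this with $\mu$ replaced by $\min\{\mu,N\}$. In that case $\omega(Q)\le N^{1+1/n}\mu(Q)r^{d-s}$, and $\omega(Q)=0$ for $r>1$. So we may assume that the sum is finite.

For each $Q$ with $\omega(Q)>0$, choose a crowded pair $(Q,R)$ attaining at least half of the supremum. Let $\nu=\mu^R|_Q$ and $\fm=\nu(Q)$. Let $\beta$ be a small negative power of $2$. Call $Q$ \emph{flat} if at least half of the mass of $\nu$ lies within distance $\beta r$ of some affine plane of dimension $n-1$.

\smallskip\noindent{\it Step 1: flat cubes.}
That neighborhood of the plane meets at most $N_\beta=C_d\beta^{1-n}$ subcubes $Q'$ of side $\beta r$. Those with $\nu(Q')\ge\fm/(4N_\beta)$ carry mass at least $\fm/4$. If $\beta\le1/(4C_d)$, then $(Q',R)$ is crowded for each of them. Hence
\[
\sum_{Q'\subset Q,\ r_{Q'}=\beta r}\omega(Q')\ge\frac\fm4\Big(\frac{\fm}{4N_\beta}\Big)^{1+\frac1n}R^{-\frac{d-n}n}(\beta r)^{-s-1}\ge c\,\beta^{\,n-\frac1n-s-1}\omega(Q).
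\]
The exponent of $\beta$ is at most $-1/n$. Fix $\beta=\beta(d,s)$ so that the right side is at least $2\omega(Q)$. Each $Q'$ determines $Q$, so the flat cubes contribute at most half of $\sum_Q\omega(Q)$.

\smallskip\noindent{\it Step 2: the other cubes.}
Suppose that $Q$ is not flat, and let $X,X',Y,Y'$ be independent with law $\nu/\fm$. Put $\mathsf C=\E(X-X')\otimes(X-X')$, and let $P$ be the orthogonal projection onto the span of its top $n$ eigenvectors. Apply non-flatness to the plane through $\E X$ spanned by the top $n-1$ eigenvectors. This shows that the $n$-th largest eigenvalue of $\mathsf C$ is at least $\beta^2r^2/d$. Since $|X-X'|\le\sqrt d\,r$, every vector $a$ satisfies
\begin{equation}\label{semi}
\E|(X-X')\cdot a|\ge\frac{|\mathsf Ca|}{\sqrt d\,r}\ge c\,r|Pa| .
\end{equation}
Let $D(x,y)=\psi(x)-\psi(y)-\sfT y\cdot(x-y)\ge0$. Then
\[
(x-x')\cdot(\sfT y-\sfT y')=D(x,y')+D(x',y)-D(x,y)-D(x',y'),
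\]
and $2\E D(X,Y)=\E(\sfT X-\sfT Y)\cdot(X-Y)$. Together with \eqref{semi}, this gives
\[
c\,r\,\E|P(\sfT Y-\sfT Y')|\le\E|(X-X')\cdot(\sfT Y-\sfT Y')|\le2\,\E(\sfT X-\sfT Y)\cdot(X-Y).
\]
The variable $\sfT Y$ has density at most $L_0/\fm$ and lies in a ball of radius $(1+\sqrt d)R$. So $P\sfT Y$ has an $n$-dimensional density at most $CR^{d-n}/\fm$, and therefore $\E|P(\sfT Y-\sfT Y')|\ge c(\fm R^{n-d})^{1/n}$. We conclude that
\[
\iint b\,|x-y|^2\,d\nu\,d\nu\ge c\,r\,\fm^2(\fm R^{n-d})^{1/n}\ge cA^{1/n}r^2\fm^2 .
\]
The pairs with $b\le2$ contribute at most $2dr^2\fm^2$. For $A\ge A_0$ this is at most half of the middle term. Hence
\[
\omega(Q)\le Cr^{-s-2}\iint_{(Q\times Q)\cap\{b>2\}}b\,|x-y|^2\mu(x)\mu(y)\,dxdy .
\]
Since $\sum_{Q\ni x,y}r_Q^{-s-2}\le C|x-y|^{-s-2}$, summing over $Q$ and using Step 1 proves \eqref{claim}.

\smallskip\noindent{\it Step 3: conclusion.}
There are finitely many shifted dyadic grids such that every ball lies in a cube of comparable size from one of them. Thus, with $R'=C_dR$ for a large constant $C_d$,
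\[
\sI\le C\sum_{\rm grids}\sum_Qr_Q^{-s}\int_{Q\cap\{R'\ge r_Q\}}\mu^{R'(x)}(Q)\,\mu(x)\,dx .
\]
For fixed $x$, the cubes for which $(Q,R'(x))$ is not crowded contribute at most
\[
A\,R'(x)^{d-n}\sum_{Q\ni x,\ r_Q\le R'(x)}r_Q^{n-s}\le CA\,R(x)^{2\alpha}.
\]
For fixed $Q$, let $\fm_Q$ be the supremum of $\mu^R(Q)$ over the crowded pairs $(Q,R)$. The points $x\in Q$ for which $(Q,R'(x))$ is crowded lie in the increasing union of the corresponding sets $Q\cap\{|x-\sfT x|\le R\}$. Their mass is therefore at most $\fm_Q$, and they contribute at most $r_Q^{-s}\fm_Q^2\le A^{-1/n}\omega(Q)$. By \eqref{claim},
\[
\sI\le CA^{-1/n}\sG+CA\int R^{2\alpha}\mu .
\]
It remains to take $A$ large.
\end{proof}

\subsection{An above-tangent inequality for the Riesz energy}
In this subsection, $\rho=e^{-V}\in\mathcal P_2$ satisfies $\|\nabla V\|_{W^{1,\infty}}\le L$, and $\mu\in\mathcal P_2$ has finite entropy and energy. Let $\sfT$ be the optimal map from $\mu$ to $\rho$, and write $W_2=W_2(\mu,\rho)$. The formal derivative of $\sP$ at $\mu$ along the geodesic towards $\rho$ is
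\begin{equation}\label{QT}
\sQ_{\id-\sfT}[\mu]=\frac{c_0}2\iint\frac{1-b(x,y)}{|x-y|^s}\,\mu(x)\mu(y)\,dxdy\in[-\infty,\infty).
\end{equation}

\begin{proposition}\label{prop_tan}
There is $C=C(d,\alpha,L)$ such that, for all $0<\ell\le1$,
\[
\sP[\mu]+\sQ_{\id-\sfT}[\mu]-\sP[\rho]\le C\big(\ell^{2\alpha}\sH[\mu|\rho]+\ell^{2\alpha-2}W_2^2\big).
\]
If $\alpha=1$, the left side is at most $CW_2^2$.
\end{proposition}

We work in the variables of the regular density. Let $\sfS=\sfT^{-1}$ and $v(p)=\sfS p-p$, so that $\int\rho|v|^2=W_2^2$. Since $\rho>0$, the map $\sfS$ is the gradient of a finite convex function on $\R^d$. In particular $v\in BV_{\rm loc}$. Put
\[
g(p)=\sup_{0<r\le8}\frac{|Dv|(B_r(p))}{|B_r|}.
\]
The pointwise inequality for $BV$ functions \cite[Section 5.3]{AFP} states that, for $p,q$ outside a null set,
\begin{equation}\label{lusin}
|v(p)-v(q)|\le C_2|p-q|\,(g(p)+g(q))\qquad\text{if }|p-q|\le4,
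\end{equation}
where $C_2=C_2(d)\ge1$.

\begin{lemma}\label{lem_max}
We have $\int\rho\min\{g,1\}^2\le C(\sH[\mu|\rho]+W_2^2)$.
\end{lemma}

\begin{proof}
The first step is the computation of Cordero-Erausquin \cite{CE}. Write $D\sfS=G\,dp+D^{\rm s}\sfS$, where both parts are nonnegative. By (T1),
\[
\sH[\mu|\rho]=\int\rho\,\big(V(\sfS)-V-\log\det G\big).
\]
Integration by parts gives $\int\rho\,d(\nabla\cdot v)=\int\rho\,\nabla V\cdot v$. It is justified by a cutoff, since $\nabla\cdot v\ge-d$ and $v\in L^2(\rho)$. Hence
\[
\int\rho\,\Theta(G)+\int\rho\,d(\tr D^{\rm s}\sfS)=\sH[\mu|\rho]-\int\rho\,\big(V(\sfS)-V-\nabla V\cdot v\big)\le\sH[\mu|\rho]+CW_2^2 .
\]
Let $\gamma=|G-I|$, so that $\Theta(G)\ge c\min\{\gamma^2,\gamma\}$. The values of $\rho$ on any ball of bounded radius are comparable. The Vitali covering lemma thus gives
\[
\int_{\{g>\lambda\}}\rho\le\frac C\lambda\Big(\int_{\{\gamma>\lambda/2\}}\rho\gamma+\int\rho\,d|D^{\rm s}\sfS|\Big).
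\]
Multiply by $2\lambda$ and integrate over $0<\lambda<1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_tan}]
By \eqref{QT} we may assume that $\sG<\infty$. For a pair $(p,q)$, write $z=p-q$ and $z'=\sfS p-\sfS q$. The quantity to be bounded is $\frac12\iint F\rho(p)\rho(q)\,dpdq$, where
\[
F=K(z')-K(z)+\nabla K(z')\cdot(z-z')=c_0\int_{|z'|}^{|z|}\frac{dr}{r^{s+1}}+c_0\frac{1-b}{|z'|^s},\qquad b=\frac{z\cdot z'}{|z'|^2}.
\]
We define a length $R(p)$ as follows. If $\alpha=1$, let $R=|v|$. If $\alpha<1$, let $R=0$ on the set where $|v|\le\ell$ and $g\le1/(4C_2)$, and let $R=\max\{|v|,\ell\}$ elsewhere. Call a pair \emph{near} if $|z|\le4\max\{R(p),R(q)\}$, and \emph{far} otherwise.

Every far pair satisfies $|z'-z|=|v(p)-v(q)|\le|z|/2$. This follows from \eqref{lusin} if $\alpha<1$ and $|z|\le4\ell$, since then $R(p)=R(q)=0$. In all other cases it follows from the triangle inequality. Thus, on far pairs,
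\begin{equation}\label{far}
b\le2\qquad\text{and}\qquad|F|\le C|z|^{-s-2}|v(p)-v(q)|^2 .
\end{equation}

\smallskip\noindent{\it Near pairs.}
By symmetry, suppose that $R(q)\le R(p)$. Then $|v(p)|,|v(q)|\le R(p)$ and $|z'|\le6R(p)$. Therefore
\[
F\le C\int_{|z'|}^{12R(p)}\frac{dr}{r^{s+1}}-c_0\frac b{|z'|^s}.
\]
All pairs with $b>2$ are near. Return to the variables $x=\sfS p$, $y=\sfS q$, and apply Lemma \ref{lem_conc} to the function $R\circ\sfT$ with $\kappa$ small. This gives
\[
\iint_{\rm near}F\rho\rho\le C\sI-c_0\sG\le C\int\rho R^{2\alpha}.
\]
For $\alpha=1$, the last integral is $W_2^2$. For $\alpha<1$, we have
\[
R^{2\alpha}\le C\ell^{2\alpha}\min\{g,1\}^2+\ell^{2\alpha-2}|v|^2,
\]
and Lemma \ref{lem_max} gives the required bound.

\smallskip\noindent{\it Far pairs, $\alpha<1$.}
By \eqref{far} and the boundedness of $\rho$, the pairs with $|z|>4\ell$ contribute at most
\[
CW_2^2\int_{|z|>4\ell}|z|^{-s-2}\,dz=C\ell^{2\alpha-2}W_2^2 .
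\]
If $|z|\le4\ell$, then $g\le1$ at both points. By \eqref{lusin} and \eqref{far}, these pairs contribute at most $C\ell^{2\alpha}\int\rho\min\{g,1\}^2$, and Lemma \ref{lem_max} applies again.

\smallskip\noindent{\it Far pairs, $\alpha=1$.}
Here \eqref{far} would lose a logarithm, so we expand one order further:
\[
F=-\tfrac12\nabla^2K(z):(v(p)-v(q))^{\otimes2}+O\big(|z|^{-d-1}(R(p)^3+R(q)^3)\big).
\]
The remainder contributes at most $CW_2^2$. The quadratic term is absolutely integrable over the far pairs, because $\int\rho R^2\log(2+1/R)<\infty$. By symmetry, its integral equals
\[
-\iint_{\rm far}\nabla^2K(z):v(p)\otimes(v(p)-v(q))\,\rho(p)\rho(q)\,dpdq .
\]
Enlarge the domain to $\{|z|>4R(p)\}$. On the added set we have $4R(p)<|z|\le4R(q)$, and the integrand is at most $C|z|^{1-d}R(q)\rho(q)$ in absolute value. Integrating first in $p$ shows that the error is at most $CW_2^2$.

On the enlarged domain, integrate first in $q$. The kernel $\nabla^2K$ is homogeneous of degree $-d$ and has mean zero on spheres. Since $\rho$ is Lipschitz and integrable, $\int_{|z|>r}\nabla^2K(z)\rho(q)\,dq$ is bounded uniformly in $p$ and $r$. Moreover, maximal truncated singular integrals are bounded on $L^2$ \cite[Chapter II, Theorem 4]{Ste}, so
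\[
\Big\|\sup_{r>0}\Big|\int_{|z|>r}\nabla^2K(z)\,(\rho v)(q)\,dq\Big|\,\Big\|_{L^2(dp)}\le C\|\rho v\|_{L^2}.
\]
The integral over the enlarged domain is thus at most $C\int\rho|v|^2+C\|\rho v\|_{L^2}^2\le CW_2^2$.
\end{proof}

\subsection{A second-order inequality for the Wasserstein distance}
We return to a weak entropy solution and a reference pair. Let $\sfT$ be the optimal map from $\mu(t)$ to $\rho(t)$.

\begin{lemma}\label{lem_acc}
In the sense of distributions on $(0,T)$,
\[
m\sW''+\sW'\le4\theta h-\theta\big(\sH[\mu]-\sH[\rho]\big)+\sQ_{\id-\sfT}[\mu]-\int\mu\,(x-\sfT)\cdot\nabla\Psi(\sfT)+C\sW+\|{\rm e}\|_\infty^2 .
\]
\end{lemma}

\begin{proof}
{\it Step 1: regularization.}
Let $\chi=c\,e^{-\sqrt{1+|x|^2}}$ have mass one, and let $\chi_\eta=\eta^{-d}\chi(\cdot/\eta)$. Then $|\nabla^k\chi_\eta|\le C_{k,\eta}\chi_\eta$. A superscript $\eta$ denotes convolution with $\chi_\eta$ in $x$. Let $U=J^\eta/\mu^\eta$, and let $\Sigma$ be the velocity covariance of $f^\eta$. Thus
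\[
\theta\Pi^\eta=\theta\mu^\eta\Sigma+m\mu^\eta U\otimes U .
\]
By \eqref{mom}, $U$ is locally Lipschitz in $(t,x)$, and
\begin{equation}\label{newton}
\mu^\eta\big(m(\pa_tU+U\cdot\nabla U)+U\big)=-\theta\nabla\cdot(\mu^\eta\Sigma)+\mathsf F,
\end{equation}
where
\[
\mathsf F(x)=-\frac12\iint\big(\chi_\eta(x-y)-\chi_\eta(x-y')\big)\nabla K(y-y')\,\mu(y)\mu(y')\,dydy' .
\]
Both terms on the right of \eqref{newton} lie in $L^\infty_tL^1_x$. Indeed, $\|\mathsf F\|_{L^1}\le C_\eta\iint|y-y'|^{-s}\mu\mu$, and
\[
|\nabla(\mu^\eta U\otimes U)|\le C_\eta\frac{(\chi_\eta\star|J|)^2}{\mu^\eta}\le C_\eta\,\chi_\eta\star\frac{|J|^2}\mu .
\]
By \cite[Proposition 8.1.8]{AGS}, the flow $X_t$ of $U$ exists on $[0,T]$ for a.e. starting point and carries $\mu_0^\eta$ to $\mu_t^\eta$. We have $X,\dot X\in L^\infty_tL^2(\mu_0^\eta)$ and $\ddot X\in L^\infty_tL^1(\mu_0^\eta)$.

Since $\ddot X$ is only integrable, we make the target compactly supported. Let $Y_t$ be the flow of $w$, let $\rho_0^N$ be the normalized restriction of $\rho_0$ to $B_N$, and let $\rho^N_t=(Y_t)_\#\rho_0^N$. On $B_N$, the functions $Y,\dot Y,\ddot Y$ are bounded, and
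\begin{equation}\label{Y}
m\ddot Y+\dot Y=(\nabla\Psi+{\rm e})(t,Y).
\end{equation}
Let $\tilde\sfT$ be the optimal map from $\mu^\eta$ to $\rho^N$, which is bounded, and let $\tilde\sW=\frac12W_2^2(\mu^\eta,\rho^N)$.

\smallskip\noindent{\it Step 2: the second derivative.}
We have $\tilde\sW=\frac12\int|x|^2(\mu^\eta+\rho^N)-\Phi$, where
\[
\Phi(t)=\max_\pi\int X_t(y)\cdot Y_t(y')\,d\pi(y,y')
\]
and $\pi$ runs over the couplings of $\mu_0^\eta$ and $\rho_0^N$. Let $\pi_t$ be the maximizer. Using it as a competitor at nearby times gives $\Phi'=\int(X\cdot Y)'\,d\pi_t$ a.e., and
\[
\Phi(t+k)+\Phi(t-k)-2\Phi(t)\ge\int_{-k}^k(k-|\sigma|)\int(X\cdot Y)''(t+\sigma)\,d\pi_t\,d\sigma .
\]
Time translations are continuous on $\ddot X$ in $L^1(dt\,d\mu_0^\eta)$, on $Y$ in $L^\infty$, and on $X,\dot X,\dot Y,\ddot Y$ in the corresponding $L^2$ spaces. Hence
\[
\sup_\pi\int\big|(X\cdot Y)''(t+\sigma)-(X\cdot Y)''(t)\big|\,d\pi\to0\quad\text{in }L^1_{\rm loc}(dt)\text{ as }\sigma\to0 .
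\]
Dividing by $k^2$ and letting $k\to0$, we get $\Phi''\ge\int(X\cdot Y)''\,d\pi_t$ in distributions. Next, testing \eqref{mom} with $|x|^2/2$ and $x$ gives
\[
(m\pa_t^2+\pa_t)\frac12\int|x|^2\mu^\eta=\theta\int\mu^\eta\tr\Sigma+m\int\mu^\eta|U|^2+\sQ_\id[\mu].
\]
Let $G$ be the absolutely continuous part of $D\tilde\sfT$. The singular part is nonnegative, so \eqref{newton} and an integration by parts give
\[
\int(m\ddot X+\dot X)\cdot Y\,d\pi_t=\int\big(-\theta\nabla\cdot(\mu^\eta\Sigma)+\mathsf F\big)\cdot\tilde\sfT\ge\theta\int\mu^\eta\,\Sigma:G+\sQ_{\chi_\eta\star\tilde\sfT}[\mu].
\]
Combining these relations with \eqref{Y}, we obtain
\begin{align*}
m\tilde\sW''+\tilde\sW'\le{}&m\int\mu^\eta|U-w(\tilde\sfT)|^2+\theta\int\mu^\eta\,\Sigma:(I-G)\\
&+\sQ_{\id-\chi_\eta\star\tilde\sfT}[\mu]-\int\mu^\eta(x-\tilde\sfT)\cdot(\nabla\Psi+{\rm e})(\tilde\sfT).
\end{align*}
The inequality $\Theta(\Sigma^{1/2}G\Sigma^{1/2})\ge0$ reads $\Sigma:(I-G)\le\Theta(\Sigma)-\log\det G$. By (T1), $\int\mu^\eta\log\det G=\sH[\mu^\eta]-\sH[\rho^N]$. Also,
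\[
m|U-w(\tilde\sfT)|^2\le2\theta|\tau U-\tau w|^2+C|x-\tilde\sfT|^2 .
\]
Applying \eqref{ent1} to $f^\eta$, we arrive at
\begin{equation}\label{approx}
\begin{aligned}
m\tilde\sW''+\tilde\sW'\le{}&4\theta\sH[f^\eta|M_{\mu^\eta,\tau w}]-\theta\big(\sH[\mu^\eta]-\sH[\rho^N]\big)+\sQ_{\id-\chi_\eta\star\tilde\sfT}[\mu]\\
&-\int\mu^\eta(x-\tilde\sfT)\cdot\nabla\Psi(\tilde\sfT)+C\tilde\sW+\|{\rm e}\|_\infty^2,
\end{aligned}
\end{equation}
with $C$ independent of $\eta$ and $N$.

\smallskip\noindent{\it Step 3: the limit.}
Let $\eta\to0$ and then $N\to\infty$. Then $\tilde\sW\to\sW$ uniformly in $t$. Fix a time $t$ outside a null set.

Joint convexity gives $\sH[f^\eta|M_{\mu^\eta,0}]\le\sH[f|M_{\mu,0}]$. The shift by $\tau w$ adds terms that are linear in $(\mu^\eta,J^\eta)$ and converge. So $\limsup\sH[f^\eta|M_{\mu^\eta,\tau w}]\le h$. Also $\liminf\sH[\mu^\eta]\ge\sH[\mu]$, and $\sH[\rho^N]\to\sH[\rho]$ because $\rho^N$ is a normalized restriction of $\rho$. The term containing $\Psi$ converges by (T2).

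It remains to treat the force. For fixed $N$, the convex potentials of $\tilde\sfT$ are uniformly Lipschitz. After normalization and along subsequences, they and their mollifications converge locally uniformly to the same convex function. By (T2), its gradient is the optimal map $\sfT^N$ from $\mu$ to $\rho^N$. Hence $\chi_\eta\star\tilde\sfT\to\sfT^N$ in $\mu$-measure. By (T2) again, $\sfT^N\to\sfT$ in $\mu$-measure. All these maps are monotone, so Fatou's lemma in \eqref{QT} gives
\[
\limsup_{N\to\infty}\,\limsup_{\eta\to0}\,\sQ_{\id-\chi_\eta\star\tilde\sfT}[\mu]\le\sQ_{\id-\sfT}[\mu].
\]
The right side of \eqref{approx} is bounded above uniformly in $t$, $\eta$ and large $N$. Fatou's lemma in time completes the proof.
\end{proof}

We can now display the dissipation of the full modulated energy.

\begin{proposition}\label{prop_key}
Let $\Lambda=\theta^{1-1/\alpha}\ge1$. In the sense of distributions on $(0,T)$,
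\begin{equation}\label{key}
m\sW''+\sW'+\frac12\sE\le5\theta h+C\Lambda\sW+\|{\rm e}\|_\infty^2 .
\end{equation}
Moreover, for a.e. $t$,
\begin{equation}\label{first}
m|\sW'|\le C\sW+C\min\{m\sE,\ \e^2(1+\sK[f])\},\qquad|\sW'|\le C\sW+\tau^{-2}\sD .
\end{equation}
\end{proposition}

\begin{proof}
Apply Proposition \ref{prop_tan} with $\ell^{2\alpha}$ a small multiple of $\theta$. This gives
\[
\sQ_{\id-\sfT}[\mu]\le\sP[\rho]-\sP[\mu]+\frac\theta2\sH[\mu|\rho]+C\Lambda\sW .
\]
We also have the identity
\[
\theta\big(\sH[\mu]-\sH[\rho]\big)+\sP[\mu]-\sP[\rho]=\theta\sH[\mu|\rho]+\sP[\mu|\rho]-\int\mu\,\big(\Psi-\Psi(\sfT)\big).
\]
Insert both into Lemma \ref{lem_acc}. The terms containing $\Psi$ form a Taylor remainder, which is at most $C\sW$. This proves \eqref{key}.

By (T3), $|\sW'|\le C\sW+\sqrt{2\sW Z}$, where $Z=\tau^{-2}\int\mu|u_f-\tau w|^2$. By \eqref{ent1}, $mZ\le2\sE$ and $Z\le\tau^{-2}\sD$. Also $mZ\le C\theta(1+\sK[f])$. These bounds give \eqref{first}.
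\end{proof}

\section{Quantitative limits: diffusive and high-field}\label{sec4}

\subsection{Two stability estimates}
We use the following elementary fact. If $m\sW'+\sW\le B(t)$ a.e., with $B\ge0$ nondecreasing, then $\sW(t)\le\sW(0)+B(t)$.

\begin{proposition}\label{propA}
Suppose that $\Lambda=1$, that is, $\theta=1$ or $\alpha=1$. For any weak entropy solution and any reference pair,
\[
\sup_{t\le T}\sW+\int_0^T\sE\,dt\le CB_0,\qquad B_0:=\sW(0)+m\sE(0)+m\e^2+\|{\rm e}\|_\infty^2 .
\]
\end{proposition}

\begin{proof}
By \eqref{re} with $t_0=0$ and by $2h\le\sD$,
\[
m\sE(t)+\theta\int_0^Th\,d\sigma\le CB_0 .
\]
Hence \eqref{first} gives $m|\sW'|\le C\sW+CB_0$. Integrate \eqref{key} from $t_0$ to $t$, and let $t_0\to0$. For a.e. $t$ we get
\[
m\sW'(t)+\sW(t)+\frac12\int_0^t\sE\le CB_0+C\int_0^t\sW .
\]
The fact above and Gr\"onwall's lemma give $\sW\le CB_0$. Then $m|\sW'|\le CB_0$, and the bound on $\int_0^T\sE$ follows.
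\end{proof}

To remove the dependence on the initial entropy, we use a time weight inside the initial layer.

\begin{proposition}\label{propB}
Suppose that $m\Lambda\le1$. For any suitable solution and any reference pair,
\[
\sup_{t\le T}\sW+\int_0^T\Big(\sE+\frac t{\tau^2}\sD\Big)dt\le C\Lambda\delta_\e^2,\qquad\sE(t)\le C\Big(\frac1t+\Lambda\Big)\delta_\e^2\quad\text{for a.e. }t .
\]
\end{proposition}

\begin{proof}
We first bound the kinetic energy. By \eqref{mom},
\[
\frac d{dt}\big(\sP[\mu|\rho]-\sP[\mu]\big)=-\int J\cdot\nabla\phi-\int(\mu-\rho)\pa_t\phi\le\frac2{\tau^2}\sK[f]+C .
\]
Integrate this, add \eqref{mech}, and multiply by $m$. We obtain
\begin{equation}\label{Kb}
\e^2\big(1+\sK[f(t)]\big)\le\delta_\e^2+C\e^2\,t/m .
\end{equation}
Next, integrating \eqref{re} over $t_0\in(0,t)$ gives
\begin{equation}\label{weight}
t\sE(t)+\frac1{\tau^2}\int_0^t\sigma\sD(\sigma)\,d\sigma\le C_1\int_0^t\sE+C\e^2 .
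\end{equation}
Let $\lambda(\sigma)=\sigma/(20C_1m)$. Where $\lambda\ge\frac12$, we have $h\le\lambda\sD$ by \eqref{ent1}. Where $\lambda<\frac12$, we use \eqref{ent2} and \eqref{Kb}. Since $\log(1/\lambda)$ has integral at most $Cm$ over $(0,10C_1m)$, we find
\[
5\theta\int_0^th\le\frac1{4C_1\tau^2}\int_0^t\sigma\sD\,d\sigma+C\delta_\e^2\le\frac14\int_0^t\sE+C\delta_\e^2 .
\]
Now integrate \eqref{key}, and bound the initial term by \eqref{first} and \eqref{Kb}. This yields
\begin{equation}\label{int}
m\sW'(t)+\sW(t)+\frac14\int_0^t\sE\le C\delta_\e^2+C\Lambda\int_0^t\sW .
\end{equation}
Let $t_*=T/(2\Lambda)$. As before, $\sW\le C\delta_\e^2$ on $[0,2t_*]$. Average \eqref{int} over $(t_*,2t_*)$ and use $m\le Ct_*$. We get $\int_0^{t_*}\sE\le C\delta_\e^2$. With \eqref{weight}, this proves all the claims on $(0,t_*)$.

For $t>t_*$, averaging \eqref{re} over $t_0\in(0,t_*)$ gives
\[
\sE(t)+\frac1{\tau^2}\int_{t_*}^t\sD\le C\Lambda\delta_\e^2 .
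\]
The bound on $\sW$ over $[t_*,T]$ then follows from the second inequality in \eqref{first} and Gr\"onwall's lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}: diffusive limit}
Here $\theta=\Lambda=1$, $m=\e^2$, and ${\rm e}=\e^2(\pa_tw+w\cdot\nabla w)$. So Proposition \ref{propA} gives \eqref{d1}. Proposition \ref{propB} gives \eqref{d2}, because
\[
\|J-\rho w\|_{L^1}\le\|J-\mu w\|_{L^1}+L\|\mu-\rho\|_{L^1}\le\tau^{-1}\sqrt\sD+C\sqrt\sE .
\]
This completes the proof. \qed

\begin{remark}\label{rmk}
Suppose that $f^\e$ is suitable and that the right side of \eqref{d1} is $O(\e^4)$. Averaging \eqref{re} over $t-\min\{t,\e\}<t_0<t$ gives $\sE(t)\le C(\e^4/t+\e^3)$. Thus $\|\rho^\e(t)-\rho(t)\|_{L^1}\le C\e^{3/2}$ for a.e. $t\ge\e$.
\end{remark}

\subsection{Proof of Theorem \ref{thm2}: high-field limit}
Here $\theta=m=\e$, and $m\Lambda=\e^{2-1/\alpha}\le1$. Part (i) is therefore Proposition \ref{propB}.

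For part (ii), the limit solution has residual $\e\,{\rm e}_0$, where ${\rm e}_0=\nabla\log\rho+\pa_tw+w\cdot\nabla w$. We remove it with a corrector. Since $\alpha=1$, we have $\nabla K\in L^1+L^\infty$. By assumption, $|\nabla^k\rho|\le C\rho$ for $k\le4$. Together with \eqref{lim}, this gives $w\in L^\infty_tW^{4,\infty}$, ${\rm e}_0\in L^\infty_tW^{3,\infty}$ and $\pa_t{\rm e}_0\in L^\infty$. Let $q$ solve
\[
\pa_tq+w\cdot\nabla q+\nabla\cdot w_1+w_1\cdot\nabla\log\rho=0,\qquad w_1:=-\nabla K\star(\rho q)-{\rm e}_0,\qquad q(0)=0 .
\]
We have $\nabla\cdot w_1=\rho q-\nabla\cdot{\rm e}_0$. So this is a transport equation perturbed by a bounded linear operator on $W^{2,\infty}$, with a source in $L^\infty_tW^{2,\infty}$. Picard iteration along the flow of $w$ gives a solution $q\in L^\infty_tW^{2,\infty}$, and $q$ and $w_1$ are Lipschitz in $(t,x)$.

The claim is trivial for $\e$ bounded below, so let $\e$ be small. Set
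\[
\hat\rho=\rho(1+\e q),\qquad\hat w=w+\frac{\e w_1}{1+\e q}.
\]
This pair solves \eqref{lim} exactly, satisfies \eqref{reg} uniformly in $\e$, and has $\hat\rho(0)=\rho_0$. Its residual is
\[
\e\big(w_1+\nabla K\star(\rho q)+{\rm e}_0\big)+O(\e^2)=O(\e^2).
\]
Its initial modulated energy is at most $2\sE(0)+C\e^3$. Proposition \ref{propA} therefore gives
\begin{equation}\label{corr}
\sup_{t\le T}W_2^2(\rho^\e,\hat\rho)+\e\int_0^T\sH[f^\e|M_{\hat\rho,\hat w}]\,dt\le C\big(W_2^2(\rho_0^\e,\rho_0)+\e\sE(0)+\e^3\big).
\end{equation}
Since $\|M_{\hat\rho,\hat w}-M_{\rho,w}\|_{L^1}\le C\e$, Pinsker's inequality proves (ii). \qed

\appendix
\section{Optimality of the convergence rates}\label{app}

\begin{proposition}
Let the limit solution satisfy \eqref{reg}, and let $f^\e$ be any weak entropy solution with datum $M_{\rho_0,\tau w(0)+a}$, where $a\in\R^d$. There is $c>0$, independent of $\e$ and $a$, such that the following hold.
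\begin{enumerate}
\item[(i)] In both regimes, $W_2(\rho^\e(t),\rho(t))\ge\e|a|(1-e^{-t/m})$.
\item[(ii)] In the diffusive regime, $\|\rho^\e-\rho\|_{L^2(0,T;L^1)}\ge c\,\e|a|$ whenever $\e\le|a|\le c/\e$.
\item[(iii)] In the setting of Theorem \ref{thm2}(ii) with $a=0$, we have $\|\rho^\e-\rho\|_{L^2(0,T;L^1)}\ge c\,\e$ for small $\e$.
\end{enumerate}
\end{proposition}

In the diffusive regime these data have $\sE(0)=|a|^2/2$. So \eqref{d1} is sharp over the whole range from prepared data, $|a|=\e$, to $|a|=c/\e$. For $|a|=1/\e$, the quantity $\e^2\sK[f_0^\e]$ is bounded and $\rho_0^\e=\rho_0$, but convergence fails.

\begin{proof}
(i) Testing \eqref{mom} with constant vectors gives $\int J=\tau^{-1}a\,e^{-t/m}$, since $\int\rho w=0$. Therefore
\begin{equation}\label{mean}
\int x\,(\rho^\e-\rho)\,dx=\e a\,(1-e^{-t/m}),
\end{equation}
which proves (i).

(ii) We have $\|\sqrt{\rho^\e}-\sqrt\rho\|_{L^2}^2\le\sH[\rho^\e|\rho]\le\sE$. So for every $R>0$, the left side of \eqref{mean} has norm at most
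\[
R\|\rho^\e-\rho\|_{L^1}+\sqrt\sE\,\Big(2\int_{|x|>R}|x|^2(\rho^\e+\rho)\Big)^{1/2}.
\]
The last integral is at most $C\int_{|x|>R/2}|x|^2\rho+CW_2^2(\rho^\e,\rho)$. By \eqref{d1},
\[
\sup_tW_2(\rho^\e,\rho)+\|\sqrt\sE\|_{L^2(0,T)}\le C\e|a| .
\]
Take $L^2$ norms in time. If $R$ is large and $\e|a|$ is small, the second term is at most half of the norm of the right side of \eqref{mean}. This proves (ii).

(iii) By \eqref{corr}, $W_2(\rho^\e,\hat\rho)\le C\e^{3/2}$. Hence $(\rho^\e-\rho)/\e\to\rho q$ in distributions, and it suffices to show that $q\not\equiv0$. If $q\equiv0$, then $\nabla\cdot(\rho\,{\rm e}_0)=0$, and so
\[
0=\int\rho\,x\cdot{\rm e}_0=-d-\int\rho|w|^2+\frac d{dt}\int\rho\,x\cdot w .
\]
But $\int\rho\,x\cdot w=\sQ_\id[\rho]$ is constant if $s=0$. If $s>0$ it equals $s\sP[\rho]$, which is nonincreasing. The right side is thus at most $-d$, a contradiction.
\end{proof}

\end{document}
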